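\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin = 2.3cm]{geometry}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\val}{\operatorname{val}}

\title{$\ell$-Sperner families of bounded VC-dimension\\ via monotone paths and subcubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $1\le\ell\le d$ and $n\ge 3d-\ell+2$, we prove that a family $\F\subseteq 2^{[n]}$ with VC-dimension at most $d$ and no chain of $\ell+1$ sets has at most $\sum_{i=d-\ell+1}^{d}\binom ni$ members. For $\ell<d$ we also determine the extremal families. Frankl conjectured this bound in 1989 for all $n\ge 2d-\ell+1$. Our theorem confirms his conjecture for every $\ell\ge2$ and every $n\ge 3d$, and for each pair $(d,\ell)$ it leaves out at most $d-1$ values of $n$. The proof counts subcubes in two ways, from below with vector-valued multilinear polynomials and from above along monotone paths.
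\end{abstract}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$ and $\binom n{\le d}=\sum_{i=0}^d\binom ni$. A family $\F\subseteq2^{[n]}$ \emph{shatters} a set $T$ if every subset of $T$ has the form $A\cap T$ with $A\in\F$. The \emph{VC-dimension} of $\F$ is the largest size of a shattered set. The family is \emph{$\ell$-Sperner} if it contains no chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_\ell$, and \emph{Sperner} if this holds with $\ell=1$.

Each of these two restrictions has a classical extremal theorem. Erd\H{o}s~\cite{Erd} showed that no $\ell$-Sperner family is larger than the union of the $\ell$ largest layers of $2^{[n]}$. The Sauer--Shelah lemma~\cite{Sau,She,VC} bounds the size of a family of VC-dimension at most $d$ by $\binom n{\le d}$. The family
\[
\mathcal L(n,d,\ell)=\{A\subseteq[n]:d-\ell<|A|\le d\}
\]
obeys both restrictions, and Frankl conjectured in 1989 that no larger family does. In our notation his conjecture reads as follows.

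\begin{conjecture}[\cite{Fra}]\label{conj:frankl}
Let $1\le\ell\le d$ and $n\ge2d-\ell+1$. If $\F\subseteq2^{[n]}$ is $\ell$-Sperner and has VC-dimension at most $d$, then $|\F|\le\sum_{i=d-\ell+1}^d\binom ni$.
\end{conjecture}

For the two smallest values of $n$ this follows from the theorem of Erd\H{o}s. Most of the work on the conjecture concerns $\ell=1$. In that case Frankl~\cite{Fra} proved it for $d\le2$, Anstee and Sali~\cite{AS} for $d=3$, and Heged\"us and R\'onyai~\cite{HR} for families cut out by a linear equation with positive coefficients. Recently Ge, Wang, Xu and Zhang~\cite{GWXZ} proved the case $\ell=1$ for fixed $d$ and sufficiently large $n$, and found the extremal families. The general conjecture is listed as an open problem by Yang and Yu~\cite[Conjecture~4.5]{YY}. We know of no earlier proof for general $d$ and $\ell\ge2$, even when $n$ is large. Our result treats all $\ell$ at once, with a threshold that is linear in $d$.

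\begin{theorem}\label{thm:main}
Let $1\le\ell\le d$ and $n\ge3d-\ell+2$. Every $\ell$-Sperner family $\F\subseteq2^{[n]}$ of VC-dimension at most $d$ satisfies
\[
|\F|\le\sum_{i=d-\ell+1}^d\binom ni .
\]
If $\ell<d$, then equality holds only for $\mathcal L(n,d,\ell)$ and for the family of complements of its members.
\end{theorem}

The theorem does not cover all of Conjecture~\ref{conj:frankl}: it says nothing about the values $2d-\ell+3\le n\le3d-\ell+1$. We return to these in Section~\ref{sec:remarks}.

To describe the method, suppose first that the members of $\F$ have only $\ell$ different sizes $k_1,\dots,k_\ell$. Every function on a family of VC-dimension at most $d$ agrees with a multilinear polynomial of degree at most $d$. The polynomial $\prod_{j=1}^\ell(x_1+\dots+x_n-k_j)$ vanishes on $\F$, and so do its multiples by monomials of degree at most $d-\ell$. These multiples save $\binom n{\le d-\ell}$ dimensions, which is exactly the gap between the Sauer--Shelah bound and Frankl's bound. For $\ell=1$ this recovers the bound of Frankl and Pach~\cite{FP} for uniform families. A general $\ell$-Sperner family does not lie on $\ell$ hyperplanes, so the argument cannot start.

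Shangguan, Xu and Yang~\cite{SXY} met the same obstacle in a problem on balanced families. They put an arbitrary Sperner family on the zero set of a strictly monotone multilinear function. The degree of that function plays no role in their proof; what matters is that a monotone path crosses its zero set at most once. An $\ell$-Sperner family is a union of $\ell$ Sperner families, so it lies on $\ell$ such hypersurfaces. We give up the equations, and keep only the fact that a monotone path meets $\F$ at most $\ell$ times. In~\cite{SXY} one dimension has to be saved, and the topological Tverberg theorem is then applied. Here we must save $\binom n{\le d-\ell}$ dimensions, and we do so by a count of subcubes.

We choose a missing trace on each $(d+1)$-set, and enlarge $\F$ to the family $\M$ of all sets that avoid these traces. If $\M$ is close to the Sauer--Shelah bound, then it contains almost the largest possible number of $\ell$-dimensional subcubes. The error is a multiple of $\binom n{\le d}-|\M|$ whose coefficient does not depend on $n$. On the other hand, a monotone path through such a subcube must leave $\F$. Averaging over all paths then shows that $\M\setminus\F$ is large.

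Several ingredients have predecessors. Complements of VC classes were studied as unions of subcubes, in terms of the distance from the Sauer--Shelah bound, by Rubinstein, Rubinstein and Bartlett~\cite{RRB}. The linear system in Lemma~\ref{lem:edges} is of the kind used for bootstrap percolation by Morrison and Noel~\cite{MN} and by Hambardzumyan, Hatami and Qian~\cite{HHQ}. Averaging over maximal chains goes back to Lubell~\cite{Lub}.

\section{Proof of Theorem~\ref{thm:main}}
The only result that we quote is the Sauer--Shelah lemma.

\begin{theorem}[\cite{Sau,She,VC}]\label{thm:sauer}
If $V$ is a finite set and $\M\subseteq2^V$ has VC-dimension at most $d$, then the \emph{deficiency} $\delta_d(\M)=\binom{|V|}{\le d}-|\M|$ is nonnegative.
\end{theorem}

A \emph{subcube} of $2^V$ is a family $\{A\subseteq V:A\cap W=B\}$, where $B\subseteq W\subseteq V$. The coordinates in $W$ are \emph{fixed}, the others are \emph{free}, and the number of free coordinates is the \emph{dimension}. A subcube $\{A,A\cup\{i\}\}$ with $i\notin A$ is an \emph{edge in direction $i$}. Let $c_\ell(\M)$ be the number of $\ell$-dimensional subcubes contained in $\M$.

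A family has VC-dimension at most $d$ if and only if, for every $(d+1)$-set $T$, it is disjoint from some subcube with fixed set $T$. For $D>d$, call $\M\subseteq2^V$ \emph{$(d,D)$-closed} if it has VC-dimension at most $d$ and $2^V\setminus\M$ is a union of subcubes with at most $D$ fixed coordinates each.

The family of all sets of size at most $d$ in an $N$-element set has deficiency $0$ and has $N\binom{N-1}{\le d-1}$ edges. Deleting the empty set costs $N$ edges for one unit of deficiency. The first lemma says that closed families lose edges at a rate that does not depend on $N$.

\begin{lemma}\label{lem:edges}
Let $1\le d<D$ and $|V|=N\ge D+d+1$. If $\M\subseteq2^V$ is $(d,D)$-closed, then
\[
c_1(\M)\ge N\binom{N-1}{\le d-1}-(D+d+1)\,\delta_d(\M).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
Put $\Y=2^V\setminus\M$, $\rho=N-D-d-1$ and $h=N-d-1$, so that $0\le\rho<h$. For every $(d+1)$-set $T$, choose a subcube $C_T\subseteq\Y$ with fixed set $T$. Choose vectors $\boldsymbol v_i\in\R^\rho$, $i\in V$, any $\rho$ of which are linearly independent. Let $\mathcal E$ be the set of edges contained in $\Y$, and define a linear map $\Phi:(\R^\rho)^{\Y}\to\R^{\mathcal E}$ by
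\[
(\Phi f)\bigl(\{A,A\cup\{i\}\}\bigr)=\bigl\langle f(A\cup\{i\})-f(A),\boldsymbol v_i\bigr\rangle\qquad(i\notin A).
\]
We bound the kernel and the rank of $\Phi$ separately.

For $S\subseteq V$, let $x_S(A)$ be $1$ if $S\subseteq A$ and $0$ otherwise. On a subcube $C\subseteq\Y$ with free set $I$, any function $f:\Y\to\R^\rho$ has a unique multilinear expansion $f|_C=\sum_{S\subseteq I}\boldsymbol\xi_Sx_S$ with $\boldsymbol\xi_S\in\R^\rho$. Its difference in direction $i\in I$ is $\sum_{S\ni i}\boldsymbol\xi_Sx_{S\setminus\{i\}}$. Hence $\Phi f$ vanishes on all edges of $C$ exactly when
\begin{equation}\label{eq:perp}
\langle\boldsymbol\xi_S,\boldsymbol v_i\rangle=0\qquad\text{whenever }i\in S.
\end{equation}
In that case $\boldsymbol\xi_S=\boldsymbol0$ for $|S|\ge\rho$. Let $\mathcal R$ be the space of all functions $\sum_{S\subseteq V}\boldsymbol\xi_Sx_S$ on $2^V$ that satisfy~\eqref{eq:perp}. Their restrictions to $\Y$ lie in $\ker\Phi$, and
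\[
\dim\mathcal R=\sum_{k<\rho}\binom Nk(\rho-k).
\]

\begin{claim}\label{claim:kernel}
Every $f\in\ker\Phi$ is the restriction of a member of $\mathcal R$.
\end{claim}

\begin{poc}
There is nothing to prove if $\rho=0$, so let $\rho\ge1$. We use the following observation. If a function has degree at most $k$ on a subcube and $|S|=k$, then its coefficient of $x_S$ does not change when we fix further coordinates outside $S$.

Suppose that $f$ has degree at most $k$ on every $C_T$, where $0\le k\le\rho-1$. This holds at the start with $k=\rho-1$. Fix a $k$-set $S$. For a $(d+1)$-set $T\subseteq V\setminus S$, let $\boldsymbol\xi_S^T$ be the coefficient of $x_S$ in $f|_{C_T}$. If two such sets $T,T'$ are disjoint, then $C_T\cap C_{T'}$ is a nonempty subcube in which all coordinates of $S$ are free. The observation gives $\boldsymbol\xi_S^T=\boldsymbol\xi_S^{T'}$.

Now $|V\setminus S|\ge N-\rho+1=D+d+2\ge2d+3$. Thus any two $(d+1)$-subsets of $V\setminus S$ that differ in one element are both disjoint from a third one. It follows that $\boldsymbol\xi_S^T$ does not depend on $T$; call it $\boldsymbol\xi_S$. It satisfies~\eqref{eq:perp}, so $\sum_{|S|=k}\boldsymbol\xi_Sx_S\in\mathcal R$. Subtracting this function from $f$ removes all terms of degree $k$ on every $C_T$, since a monomial $x_S$ with $S\cap T\ne\varnothing$ has smaller degree there. Repeating this for $k=\rho-1,\dots,0$, we may assume that $f$ vanishes on every $C_T$.

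Any set in $\Y$ lies in a subcube $C\subseteq\Y$ whose fixed set $W$ has size at most $D$. Suppose that $f|_C\ne0$, and let $x_S$ be a monomial of largest degree with nonzero coefficient in $f|_C$. Then $|S|\le\rho-1$, so there is a $(d+1)$-set $T$ disjoint from $S\cup W$. By the observation, the coefficient of $x_S$ is still nonzero on $C\cap C_T$. This is impossible, as $f$ vanishes on $C_T$. Hence $f=0$ on $\Y$.
\end{poc}

\begin{claim}\label{claim:rank}
$\operatorname{rank}\Phi\le c_1(\Y)-\sum_{\rho<k\le h}\binom Nk(k-\rho)$.
\end{claim}

\begin{poc}
Every $S\subseteq V$ with $|S|\le h$ is disjoint from some $(d+1)$-set $T$. We can therefore choose a subcube $Q_S\subseteq C_T\subseteq\Y$ whose free set is $S$. For $i\in S$, let $\omega_{S,i}\in\R^{\mathcal E}$ take the value $(-1)^{|S\setminus(A\cup\{i\})|}$ on each edge $\{A,A\cup\{i\}\}$ of $Q_S$ in direction $i$, and the value $0$ on all other edges.

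These vectors are linearly independent. Vectors with different $i$ have disjoint supports, so fix $i$ and consider a nontrivial combination of the $\omega_{S,i}$. Let $S$ be an inclusion-minimal set with nonzero coefficient. Pair the combination with the function $\{A,A\cup\{i\}\}\mapsto x_{S\setminus\{i\}}(A)$. The pairing with $\omega_{S',i}$ is the iterated difference of $x_{S\setminus\{i\}}$ in the directions $S'\setminus\{i\}$. It equals $1$ if $S'=S$, and $0$ if $S'\not\subseteq S$. So the combination is nonzero.

For every $f$ we have
\[
\langle\omega_{S,i},\Phi f\rangle=\Bigl\langle\sum_{A\in Q_S}(-1)^{|S\setminus A|}f(A),\ \boldsymbol v_i\Bigr\rangle,
\]
and the first vector on the right does not depend on $i$. Hence every linear dependence $\sum_{i\in S}\lambda_i\boldsymbol v_i=\boldsymbol0$ gives a vector $\sum_{i\in S}\lambda_i\omega_{S,i}$ orthogonal to the image of $\Phi$. For $|S|>\rho$ these dependences form a space of dimension $|S|-\rho$. Summing over $S$ proves the claim.
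\end{poc}

The domain of $\Phi$ has dimension $\rho|\Y|$, so the two claims give
\[
\rho|\Y|\le c_1(\Y)+\sum_{k=0}^h\binom Nk(\rho-k).
\]
We compare $\M$ with the family $\M_0$ of all sets of size at most $d$. Put $\Y_0=2^V\setminus\M_0$ and $\delta=\delta_d(\M)$. Then $|\Y_0|=\binom N{\le h}$, $c_1(\Y_0)=\sum_{k\le h}k\binom Nk$ and $|\Y|=|\Y_0|+\delta$. The last inequality therefore says that
\[
c_1(\Y)\ge c_1(\Y_0)+\rho\delta .
\]
Every set lies in $N$ edges of $2^V$. Counting the edges between $\M$ and $\Y$ from both sides gives $c_1(\M)-c_1(\Y)=\frac N2(|\M|-|\Y|)$, and the same identity holds for $\M_0$ and $\Y_0$. Hence
\[
c_1(\M)-c_1(\M_0)=c_1(\Y)-c_1(\Y_0)-N\delta\ge-(N-\rho)\delta .
\]
Since $c_1(\M_0)=N\binom{N-1}{\le d-1}$ and $N-\rho=D+d+1$, the lemma follows.
\end{proof}

Iterating this estimate takes us from edges to subcubes of higher dimension.

\begin{lemma}\label{lem:cubes}
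Let $1\le\ell\le d$ and $n\ge2d+2$. If $\M\subseteq2^{[n]}$ is $(d,d+1)$-closed, then
\[
c_\ell(\M)\ge\binom n\ell\binom{n-\ell}{\le d-\ell}-\binom{2d+2}{\ell}\delta_d(\M).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cubes}]
For $J\subseteq[n]$ with $|J|=s\le\ell$, put
\[
\M^J=\{A\subseteq[n]\setminus J:\ A\cup X\in\M\text{ for all }X\subseteq J\},
\qquad
\delta_J=\binom{n-s}{\le d-s}-|\M^J|.
\]
The members of $\M^J$ correspond to the subcubes of $\M$ with free set $J$. The complement of $\M^J$ in $2^{[n]\setminus J}$ is the image of $2^{[n]}\setminus\M$ under the map $A\mapsto A\setminus J$. This map sends a subcube with fixed set $W$ onto a subcube with fixed set $W\setminus J$. So the complement of $\M^J$ is a union of subcubes with at most $d+1$ fixed coordinates. Taking $W=T\cup J$, we see that it also contains a subcube with fixed set $T$, for every $(d-s+1)$-set $T\subseteq[n]\setminus J$. Thus $\M^J$ is $(d-s,d+1)$-closed.

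For $s<\ell$, apply Lemma~\ref{lem:edges} to $\M^J$. This is allowed because $n-s\ge2d+2-s$. As $c_1(\M^J)=\sum_{i\notin J}|\M^{J\cup\{i\}}|$, we get
\[
\sum_{i\notin J}\delta_{J\cup\{i\}}\le(2d+2-s)\,\delta_J .
\]
Summing over $J$ gives $(s+1)\sum_{|J|=s+1}\delta_J\le(2d+2-s)\sum_{|J|=s}\delta_J$. By induction on $s$, we obtain $\sum_{|J|=\ell}\delta_J\le\binom{2d+2}{\ell}\delta_d(\M)$, which is the required inequality.
\end{proof}

We turn to monotone paths. For the rest of the section, let $d,\ell,n$ be as in Theorem~\ref{thm:main} and put $t=d-\ell$. The hypothesis on $n$ can be written in two ways:
\begin{equation}\label{eq:range}
n-t\ge2d+2,\qquad n\ge3t+2\ell+2 .
\end{equation}
We write $[p,q]=\{p,p+1,\dots,q\}$ and set
\[
\theta=\binom{n-t}{\ell},\qquad b_k=\binom nk,\qquad w_k=\binom nk\binom{n-k}{\ell}=\binom n\ell\binom{n-\ell}{k}.
\]
Thus $w_k$ is the number of $\ell$-dimensional subcubes of $2^{[n]}$ whose smallest member has size $k$. Put $K=\sum_{k<t}(w_k-\theta b_k)$. Since $w_t=\theta b_t$, we have
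\begin{equation}\label{eq:K}
\binom n\ell\binom{n-\ell}{\le t}=K+\theta\binom n{\le t}.
\end{equation}

For $F\subseteq M\subseteq[0,n]$, call $k$ a \emph{window} of $M$ if $[k,k+\ell]\subseteq M$, and define
\[
\val(M,F)=\sum_{k\text{ a window of }M}w_k\;-\;\theta\sum_{k\in M\setminus F}b_k .
\]
Later $M$ and $F$ will be the positions at which a maximal chain meets $\M$ and $\F$. The value is unchanged if the reflection $k\mapsto n-k$ is applied to both sets.

\begin{lemma}\label{lem:path}
If $|F|\le\ell$, then $\val(M,F)\le K$. If equality holds and $t\ge1$, then, up to reflection, $(M,F)$ is $([0,d],[t+1,d])$ or $([0,d-1],[t,d-1])$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
For $0\le k\le n-\ell$ and $0\le s\le\ell$, put $u_k(s)=w_k-\theta b_{k+s}$. These numbers satisfy
\begin{equation}\label{eq:sym}
u_k(s)=u_{n-\ell-k}(\ell-s).
\end{equation}
Call $k$ \emph{low} if $k<t$, \emph{high} if $k>n-\ell-t$, and \emph{central} otherwise. Note that $K=\sum_{k\text{ low}}u_k(0)$.

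\begin{claim}\label{claim:binomial}
Let $0\le s\le\ell$.
\begin{enumerate}[(a)]
\item If $k$ is central, then $u_k(s)\le0$.
\item If $k$ is low, then $u_k(0)>0$. If $k\le t$ and $s\ge1$, then $u_k(s)<u_k(0)$.
\item If $k$ is low and $s\ge\ell/2$, then $u_k(s)<0$.
\item The index $t+1$ is central, and $u_{t+1}(s)<-K$.
\end{enumerate}
\end{claim}

\begin{poc}
If $k\le(n-\ell)/2$, then $k\le k+s\le n-k$, so $b_{k+s}\ge b_k$. Hence
\[
u_k(s)\le u_k(0)=b_k\left(\binom{n-k}{\ell}-\binom{n-t}{\ell}\right).
\]
Together with~\eqref{eq:sym}, this proves (a). It also proves (b), because for $k\le t$ and $s\ge1$ we have $k<k+s<n-k$ and so $b_{k+s}>b_k$.

For (c), put $r_k=w_k/b_{k+s}$. Then
\[
\frac{r_{k+1}}{r_k}=\frac{(n-\ell-k)(k+1+s)}{(k+1)(n-k-s)},
\]
which is at least $1$ if and only if $s(n-\ell-k)\ge(\ell-s)(k+1)$. This holds for $k<t$, since $s\ge\ell-s$ and $n-\ell-k\ge k+1$. Therefore $r_k\le r_t=\theta b_t/b_{t+s}<\theta$ for every low $k$.

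For (d), we have $t+1\le(n-\ell)/2$ by~\eqref{eq:range}. So $t+1$ is central, and
\[
u_{t+1}(s)\le u_{t+1}(0)=\frac{n-\ell-t}{t+1}\,w_t-\frac{n-t}{t+1}\,w_t=-\frac{\ell w_t}{t+1}.
\]
For $1\le k\le t$, \eqref{eq:range} gives $w_{k-1}/w_k=k/(n-\ell-k+1)\le1/2$. Moreover, for $1\le j\le t$,
\[
\frac{\theta b_{t-j}}{w_{t-j}}=\prod_{i=1}^j\left(1-\frac{\ell}{n-t+i}\right)\ge1-\frac{j\ell}{n-t}.
\]
Using $n-t>2t+2$, we conclude that
\[
K\le\frac{\ell w_t}{n-t}\sum_{j\ge1}j2^{-j}=\frac{2\ell w_t}{n-t}<\frac{\ell w_t}{t+1}.\qedhere
\]
\end{poc}

Split $M$ into maximal intervals, which we call \emph{runs}. Let $I=[p,q]$ be a run, put $f=|I\cap F|$, and list $I\setminus F$ as $g_0<g_1<\dots<g_{q-p-f}$. Then $p+i\le g_i\le p+i+f$. The windows of $I$ are the integers $k$ with $p\le k\le q-\ell$. Since $f\le\ell$, we can assign to each of them the element $g_{k-p}$, which we write as $k+s(k)$ with
\[
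0\le s(k)\le f .
\]
Doing this in every run gives an injection from the windows of $M$ into $M\setminus F$. Hence
\begin{equation}\label{eq:inj}
\val(M,F)\le\sum_{k\text{ a window of }M}u_k(s(k)),
\end{equation}
with equality only if the injection is onto. By Claim~\ref{claim:binomial}(a),(b) and~\eqref{eq:sym}, the central windows contribute at most $0$ to this sum, the low windows at most $K$, and the high windows at most $K$.

Suppose first that some run has both a low window and a high window. Then $t+1$ is a window as well. By Claim~\ref{claim:binomial}(d), the sum in~\eqref{eq:inj} is less than $2K-K=K$.

Suppose next that no run has both. The runs with a low window and the runs with a high window then form two disjoint groups, and one of the groups contains at most $\ell/2$ elements of $F$. After reflecting $M$ and $F$ if necessary, and defining $s(k)$ for the reflected sets, we may assume that it is the second group. Then $s(k)\le\ell/2$ for every high window $k$. By~\eqref{eq:sym} and Claim~\ref{claim:binomial}(c), these windows contribute at most $0$. Thus $\val(M,F)\le K$.

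Finally, let $t\ge1$ and $\val(M,F)=K$, so that we are in the second case. By Claim~\ref{claim:binomial}(b), every low $k$ is a window and has $s(k)=0$. So there is a run $[0,q]$ with $q\ge d-1$, and $F\cap[0,t-1]=\varnothing$. The injection is onto and this run has $q-\ell+1$ windows, so it contains $\ell$ elements of $F$. Any other run would be disjoint from $F$ and have more elements than windows. Hence $M=[0,q]$. By Claim~\ref{claim:binomial}(d), $t+1$ is not a window, so $q\le d$. If $q=d-1$, then $F=[t,d-1]$. If $q=d$, then $t$ is a window with $u_t(s(t))=0$. By Claim~\ref{claim:binomial}(b) this forces $s(t)=0$, and so $F=[t+1,d]$.
\end{proof}

Now let $\F\subseteq2^{[n]}$ be $\ell$-Sperner with VC-dimension at most $d$. For each $(d+1)$-set $T$, choose a subcube $C_T$ with fixed set $T$ that is disjoint from $\F$, and put
\[
\M=2^{[n]}\setminus\bigcup_{|T|=d+1}C_T .
\]
Then $\F\subseteq\M$, and $\M$ is $(d,d+1)$-closed. We have $\delta_d(\M)\ge0$ by Theorem~\ref{thm:sauer}, and $\binom{2d+2}{\ell}\le\theta$ by~\eqref{eq:range}. So Lemma~\ref{lem:cubes} and~\eqref{eq:K} give
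\begin{equation}\label{eq:lower}
c_\ell(\M)\ge K+\theta\binom n{\le t}-\theta\,\delta_d(\M).
\end{equation}

Let $\varnothing=A_0\subset A_1\subset\dots\subset A_n=[n]$ be a uniformly random maximal chain. Put $M=\{k:A_k\in\M\}$ and $F=\{k:A_k\in\F\}$, so that $|F|\le\ell$. The subcube $\{A:A_k\subseteq A\subseteq A_{k+\ell}\}$ is uniformly distributed over the subcubes counted by $w_k$. If it is contained in $\M$, then $k$ is a window of $M$. Also, $A_k$ is uniformly distributed over the $k$-sets. Therefore
\[
c_\ell(\M)\le\sum_{k=0}^{n-\ell}w_k\,\mathbb P(k\text{ is a window of }M),
\qquad
|\M\setminus\F|=\sum_{k=0}^nb_k\,\mathbb P(k\in M\setminus F).
\]
Lemma~\ref{lem:path} now yields
\begin{equation}\label{eq:upper}
c_\ell(\M)-\theta|\M\setminus\F|\le\mathbb E\,\val(M,F)\le K.
\end{equation}
Comparing~\eqref{eq:lower} with~\eqref{eq:upper}, we obtain
\[
\binom n{\le d}-|\F|=\delta_d(\M)+|\M\setminus\F|\ge\binom n{\le d-\ell},
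\]
which is the bound in Theorem~\ref{thm:main}.

Suppose that $\ell<d$ and that equality holds. Then $\val(M,F)=K$ for every maximal chain, so each chain has one of the two patterns in Lemma~\ref{lem:path} or the reflection of one. The reflected patterns are those with $0\notin M$, and every chain starts at $\varnothing$. Hence either all chains have reflected patterns or none does. Replacing every set by its complement if necessary, we may assume that none does.

Then $\F$ contains all sets whose size is strictly between $t$ and $d$, and no set whose size is outside $[t,d]$. Moreover, each maximal chain has exactly one of $A_t,A_d$ in $\F$. If $m_k$ denotes the number of $k$-sets in $\F$, this gives $m_t/b_t+m_d/b_d=1$. The size of $\F$ gives $m_t+m_d=b_d$. Since $b_t<b_d$, it follows that $m_t=0$ and $m_d=b_d$. Thus $\F=\mathcal L(n,d,\ell)$, and the proof of Theorem~\ref{thm:main} is complete.

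\section{Some remarks}\label{sec:remarks}
The bound in Theorem~\ref{thm:main} is attained by $\mathcal L(n,d,\ell)$ for all admissible parameters. Together with the theorem of Erd\H{o}s, it proves Conjecture~\ref{conj:frankl} except when
\[
2d-\ell+3\le n\le3d-\ell+1 .
\]
We do not prove the conjecture for these $d-1$ values of $n$.

The main source of the restriction is Claim~\ref{claim:kernel}, which joins the subcubes $C_T$ through pairs of disjoint $(d+1)$-sets. This produces the coefficient $2d+2$ in Lemma~\ref{lem:edges} for $(d,d+1)$-closed families. To run the same iteration for smaller $n$, one would want the coefficient $n-d+\ell$ instead. For $n=2d+1$ this equals $d+\ell+1$, and the following example shows that such an estimate is false when $\ell\le d/2-1$. So the remaining range cannot be reached just by sharpening that lemma.

\begin{prop}\label{prop:example}
For every $d\ge2$ and $n=2d+1$, there is a $(d,d+1)$-closed family $\M\subseteq2^{[n]}$ with $\delta_d(\M)>0$ and
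\[
c_1(\M)<n\binom{n-1}{\le d-1}-\frac{3d}{2}\,\delta_d(\M).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix a $(d+1)$-set $T_0$, and let
\[
\M=\{A:|A|\le d,\ A\cap T_0\ne\varnothing\}\cup\{T_0\}.
\]
Its complement is the union of the subcube $\{A:A\cap T_0=\varnothing\}$ and the subcubes $\{A:A\supseteq T\}$, where $|T|=d+1$ and $T\ne T_0$. Hence $\M$ is $(d,d+1)$-closed.

We obtain $\M$ from the family of all sets of size at most $d$ by deleting the $2^d$ subsets of $[n]\setminus T_0$ and adding $T_0$. So $\delta_d(\M)=2^d-1$. The deletion destroys $d2^{d-1}$ edges with both ends deleted, and $(d+1)(2^d-1)$ edges with one end deleted. Adding $T_0$ creates $d+1$ edges. The net loss is
\[
d2^{d-1}+(d+1)(2^d-2)=\frac{3d}{2}(2^d-1)+\Bigl(2^d-\frac d2-2\Bigr),
\]
and the last bracket is positive for $d\ge2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} R.~P. Anstee and A.~Sali. Sperner families of bounded VC-dimension. \emph{Discrete Math.}, 175:13--21, 1997.

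\bibitem{Erd} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Fra} P.~Frankl. Traces of antichains. \emph{Graphs Combin.}, 5:295--299, 1989.

\bibitem{FP} P.~Frankl and J.~Pach. On disjointly representable sets. \emph{Combinatorica}, 4:39--45, 1984.

\bibitem{GWXZ} G.~Ge, H.~Wang, Z.~Xu, and Y.~Zhang. Largest Sperner families with bounded VC-dimension. arXiv:2611.06860, 2026.

\bibitem{HHQ} L.~Hambardzumyan, H.~Hatami, and Y.~Qian. Lower bounds for graph bootstrap percolation via properties of polynomials. \emph{J. Combin. Theory Ser. A}, 174:105253, 2020.

\bibitem{HR} G.~Heged\"us and L.~R\'onyai. A note on linear Sperner families. \emph{Algebra Universalis}, 79, 2018.

\bibitem{Lub} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.

\bibitem{MN} N.~Morrison and J.~A. Noel. Extremal bounds for bootstrap percolation in the hypercube. \emph{J. Combin. Theory Ser. A}, 156:61--84, 2018.

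\bibitem{RRB} J.~H. Rubinstein, B.~I.~P. Rubinstein, and P.~L. Bartlett. Bounding embeddings of VC classes into maximum classes. In \emph{Measures of Complexity}. Springer, 2015.

\bibitem{Sau} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{SXY} C.~Shangguan, Z.~Xu, and Y.~Yang. Balanced Sperner families via the topological Tverberg theorem. arXiv:2606.10885, 2026.

\bibitem{She} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{YY} T.~Yang and X.~Yu. Maximum size of a uniform family with bounded VC-dimension. arXiv:2508.14334, 2025.
\end{thebibliography}
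\end{document}
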